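\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Pa}{\partial}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hess}{\operatorname{Hess}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Holomorphic Lefschetz pencils on the four-torus]{A short proof of the uniqueness of holomorphic Lefschetz pencils on the four-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hamada and Hayano that genus and divisibility classify holomorphic Lefschetz pencils on the four-torus.
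We put all pencils with given invariants into a single holomorphic family, and observe that the Lefschetz conditions fail only along analytic subsets of its base.
The argument needs no restriction on the genus or the divisibility, so it also settles the cases that Hamada and Hayano left as a conjecture.
We further show that the theorem becomes false if isomorphisms of pencils are required to be smooth at the base points.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Donaldson \cite{Donaldson} and Gompf \cite{Gompf}, Lefschetz pencils give a topological description of symplectic four-manifolds, and their monodromies translate this description into the language of mapping class groups \cite{Kas,Matsumoto,BH}.
To recognize which pencils come from complex geometry, one would like to have a list of the holomorphic pencils on a given manifold.
Hamada and Hayano \cite{HH} took up this problem for the four-torus.

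Their answer involves two invariants of the closure $F$ of a regular fiber.
The \emph{genus} of the pencil is that of $F$, and its \emph{divisibility} is the largest $d$ for which $[F]$ is $d$ times an integral homology class.
We prove the following:

\begin{theorem}\label{T:main}
Two holomorphic Lefschetz pencils on the four-torus are isomorphic if and only if they have the same genus and the same divisibility.
In that case the isomorphism can be chosen to preserve the complex orientations, and so the monodromy factorizations are Hurwitz equivalent.
\end{theorem}

\noindent
This is \cite[Theorem 1.1]{HH} when the genus exceeds $5$ or the divisibility exceeds $1$.
The remaining cases, of divisibility $1$ and genus $3$, $4$ or $5$, are conjectured at the end of \cite[Section 3]{HH}.
For example, Smith's pencil \cite{Smith} is the only holomorphic Lefschetz pencil of genus $3$ on the four-torus, up to isomorphism.

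The word ``isomorphic'' needs a comment.
Here it means that the Lefschetz fibrations obtained by blowing up the base points are smoothly isomorphic, with their exceptional sections matched.
This is what the argument of \cite{HH} yields: it establishes a Hurwitz equivalence and then appeals to \cite[Section 3.3]{BH}, where the isomorphism is built on the blow-ups.
The definition printed in \cite{HH} asks in addition that the induced map of the four-tori be a diffeomorphism at the base points themselves.
Under that literal reading the theorem is false, even with the assumptions of \cite{HH}, as we show in Appendix~\ref{A:basepoints}.

The plan of joining two pencils by a deformation over the Siegel upper half space is due to Hamada and Hayano.
They work with one abelian surface at a time.
By estimating the dimensions of the degenerate loci in its linear system, they show that a generic surface carries a non-empty connected set of Lefschetz pencils, and they then patch these sets together along a generic path of surfaces.
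Their estimates use very ampleness or the geometry of Kummer surfaces, and this is the source of their assumption.
We instead let the surface and the pencil vary together, holomorphically.
The Lefschetz pencils are then obtained from a connected complex manifold by twice removing an analytic subset.
The two given pencils already show that these subsets are proper, so there is no dimension to estimate.

The ingredients are classical.
The incidence variety of singular points is the usual tool for studying pencils on a fixed projective manifold \cite{Lamotke,Voisin}, and for a fixed very ample line bundle the uniqueness of a generic pencil is well known (see \cite[Section 2.1]{HH2}).
We pass from a deformation to an isomorphism by Ehresmann's method of lifting vector fields, which also removes the need for the classification of pencils by monodromy.
No result of \cite{HH} is used in the proof.

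Section~\ref{S:preliminaries} fixes the definitions and states the standard facts we need.
Theorem~\ref{T:main} is proved in Section~\ref{S:uniqueness}.
Appendix~\ref{A:basepoints} concerns only the definition of isomorphism, and the proof does not depend on it.

\section{Preliminaries}\label{S:preliminaries}

We identify $\lambda\in\C$ with $[1:\lambda]\in\CP^1$.
Analytic subsets are always closed and complex analytic.

\subsection{Lefschetz pencils and their isomorphisms}

Let $X$ be a compact connected complex surface and $B\subset X$ a non-empty finite set, whose elements are called \emph{base points}.
A holomorphic map $f:X\setminus B\to\CP^1$ is a \emph{holomorphic Lefschetz pencil} if:
\begin{enumerate}
\item distinct critical points of $f$ have distinct values;
\item the complex Hessian determinant of $f$ is non-zero at each critical point;
\item $f=[z:w]$ in suitable holomorphic coordinates centered at each base point.
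\end{enumerate}
We call $f$ a pencil \emph{on the four-torus} if $X$ is diffeomorphic to $T^4$; the complex structure is not fixed in advance.

Let $\tilde X$ be the blow-up of $X$ at $B$.
The pencil extends to a holomorphic map $\tilde f:\tilde X\to\CP^1$, and the exceptional spheres are sections of $\tilde f$.
An \emph{isomorphism} from $f_0$ to $f_1$ is a pair of diffeomorphisms $\tilde\Phi:\tilde X_0\to\tilde X_1$ and $\phi:\CP^1\to\CP^1$ such that $\tilde f_1\circ\tilde\Phi=\phi\circ\tilde f_0$ and $\tilde\Phi$ maps the exceptional spheres onto the exceptional spheres.
Thus $\tilde\Phi$ descends to a homeomorphism $\Phi:X_0\to X_1$ which restricts to a diffeomorphism $X_0\setminus B_0\to X_1\setminus B_1$ and satisfies $f_1\circ\Phi=\phi\circ f_0$.
If $\tilde\Phi$ and $\phi$ preserve orientations, they carry a system of vanishing paths and vanishing cycles of $f_0$ to one of $f_1$, so the monodromy factorizations are Hurwitz equivalent.

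\subsection{Analytic subsets}

We use two facts (see \cite[Sections 2.2 and 5.8]{Chirka}).
The complement of an analytic subset of a connected complex manifold is connected or empty.
The image of an analytic subset under a proper holomorphic map of complex manifolds is analytic (Remmert's theorem).

\subsection{Polarized abelian surfaces and theta functions}\label{S:theta}

For positive integers $d_1\mid d_2$, put $D=\operatorname{diag}(d_1,d_2)$.
The Siegel upper half space $\h_2$ consists of the symmetric complex $2\times2$ matrices with positive definite imaginary part; it is a convex open subset of $\C^3$.
Let $(m,n)\in\Z^2\times\Z^2$ act on $\h_2\times\C^2\times\C$ by
\[
(Z,x,u)\longmapsto\bigl(Z,\ x+Zm+Dn,\ \exp(-\pi i\,m^TZm-2\pi i\,m^Tx)\,u\bigr).
\]
The quotient is a holomorphic line bundle over the complex manifold $\mathcal T=(\h_2\times\C^2)/\Z^4$.
The projection $\mathcal T\to\h_2$ is a proper submersion with fibers $T_Z=\C^2/(Z\Z^2+D\Z^2)$.
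Let $L_Z$ be the restriction of the line bundle to $T_Z$.
We need the following facts from \cite{BL}.

\begin{enumerate}
\item[(A)]
A line bundle $L$ on a two-dimensional complex torus $X$ is ample if it has a non-zero section and $L^2>0$.
An ample $L$ has a \emph{type} $(d_1,d_2)$ as above: for some basis of $H^1(X;\Z)$ we have $c_1(L)=d_1\alpha_1\cup\beta_1+d_2\alpha_2\cup\beta_2$, and $L^2=2d_1d_2$ (Proposition 4.5.2 and Chapter 3).

\item[(B)]
The bundle $L_Z$ is ample of type $(d_1,d_2)$.
Conversely, for any ample $L\to X$ of this type, there are $Z\in\h_2$ and a biholomorphic map $X\to T_Z$, not necessarily preserving the origin, which pulls $L_Z$ back to $L$ (Section 8.1 and Corollary 2.5.4).

\item[(C)]
The $N=d_1d_2$ classical theta functions
\[
\vartheta_c(Z,x)=\sum_{l\in c+\Z^2}\exp(\pi i\,l^TZl+2\pi i\,l^Tx),\qquad c\in D^{-1}\Z^2/\Z^2,
\]
are holomorphic on $\h_2\times\C^2$, and for each $Z$ they form a basis of the space of sections of $L_Z$ (Section 8.5).
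\end{enumerate}

\section{Uniqueness of the pencils}\label{S:uniqueness}

For a type $(d_1,d_2)$, put
\[
M=\h_2\times\C^N\times\C^N,\qquad \X=\mathcal T\times\C^N\times\C^N .
\]
The fiber of $\X\to M$ over $t=(Z,a,b)$ is $X_t=T_Z$.
The functions
\[
s_0(t,x)=\sum_c a_c\vartheta_c(Z,x),\qquad s_1(t,x)=\sum_c b_c\vartheta_c(Z,x)
\]
are jointly holomorphic in $(t,x)$ and define two sections of $L_Z$ for each $t$.
Let $B_t\subset X_t$ be their common zero set and $f_t=[s_0:s_1]:X_t\setminus B_t\to\CP^1$.
We denote by $\W\subset M$ the set of $t$ for which $f_t$ satisfies (1), (2) and
\begin{enumerate}
\item[(3$'$)] the differentials $d_xs_0$ and $d_xs_1$ are linearly independent at each point of $B_t$.
\end{enumerate}
Condition (3$'$) says that $s_0,s_1$ are local coordinates at each point of $B_t$.
It implies (3), and that $B_t$ consists of $L_Z^2>0$ points.
Hence $f_t$ is a holomorphic Lefschetz pencil for $t\in\W$.

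We first show that these pencils are the only ones.
The first paragraph of the proof is Catanese's Albanese argument \cite{Catanese}, and the line bundle in the second is that of \cite[Lemma 3.1]{HH}.

\begin{lemma}\label{L:model}
Let $f:X\setminus B\to\CP^1$ be a holomorphic Lefschetz pencil on the four-torus, of genus $g$ and divisibility $d$.
Then $(d,(g-1)/d)$ is a type, and a biholomorphic map identifies $f$ with $f_t$ for some $t$ in the set $\W$ of this type.
\end{lemma}

\begin{proof}
A compact complex surface with even $b_1$ is K\"ahler \cite[Theorem IV.3.1]{BHPV}.
So the Albanese map of $X$ goes to a two-dimensional complex torus and induces an isomorphism on $H^1(\,\cdot\,;\Z)$.
Both cohomology rings are exterior algebras on $H^1$, so the map induces isomorphisms in all degrees.
It therefore has degree one, and it contracts no curve, because a curve in a K\"ahler surface is non-zero in homology.
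A finite map of degree one between complex manifolds is biholomorphic, so $X$ is a complex torus.

The homogeneous coordinates of $\CP^1$ pull back to sections $s_0,s_1$ of $f^*\mathcal O(1)$ with $f=[s_0:s_1]$.
By (3), on a punctured neighborhood of each base point this bundle has a trivialization in which $(s_0,s_1)=(z,w)$.
It thus extends to a line bundle $L$ on $X$, and the sections extend and satisfy (3$'$).
In particular $L^2=|B|>0$, so $L$ is ample by (A); let $(d_1,d_2)$ be its type.
The closure of a regular fiber is dual to $c_1(L)$, so $d=d_1$.
Since $K_X$ is trivial, adjunction gives $2g-2=L^2=2d_1d_2$.
The lemma now follows from (B) and (C).
\end{proof}

\subsection{Connectedness of the set of Lefschetz pencils}

For $[\lambda_0:\lambda_1]\in\CP^1$, the corresponding member of the pencil is the zero set of
\[
\sigma=\lambda_0s_1-\lambda_1s_0 .
\]
We regard $\sigma$ as a section of a line bundle on $\X\times\CP^1$.
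Local computations are made in the chart $[1:\lambda]$, where $\sigma=s_1-\lambda s_0$; the other chart is symmetric.

\begin{lemma}\label{L:connected}
The set $\W$ is open, and connected if non-empty.
Locally on $\W$, the critical points of $f_t$ and their values are holomorphic functions of $t$.
\end{lemma}

\begin{proof}
Let $C\subset\X\times\CP^1$ be the analytic subset defined by
\begin{equation}\label{E:singular}
\sigma=\frac{\Pa\sigma}{\Pa x_1}=\frac{\Pa\sigma}{\Pa x_2}=0 .
\end{equation}
The projection $p:\X\times\CP^1\to M$ is proper.
At a point of $C$, the Jacobian determinant of the three functions in \eqref{E:singular} with respect to $(\lambda,x_1,x_2)$ is
\[
J=-s_0\cdot\Hess_x\sigma ,
\]
where $\Hess_x$ is the Hessian determinant in $x$.
The points $(t,x,\lambda)$ of $C$ are of two kinds.
\begin{itemize}
\item
If $s_0(t,x)=0$, then \eqref{E:singular} says that $x\in B_t$ and $d_xs_1=\lambda\,d_xs_0$.
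A point of this kind exists over $t$, in one of the two charts, exactly when (3$'$) fails.
At such a point $J=0$.
\item
If $s_0(t,x)\neq0$, then $\sigma=s_0\cdot(f_t-\lambda)$, and \eqref{E:singular} says that $x$ is a critical point of $f_t$ with value $\lambda$.
At such a point $J=-s_0^3\Hess_x f_t$.
\end{itemize}
Hence $C'=C\cap\{J=0\}$ is a well-defined analytic subset, and (2) and (3$'$) both hold exactly on $M'=M\setminus p(C')$.
By Remmert's theorem $p(C')$ is analytic, so $M'$ is open, and connected or empty.

Over $M'$ we have $J\ne0$ on $C$.
By the implicit function theorem, the proper map $p|_C$ is locally biholomorphic there, so it is a finite covering of $M'$.
Locally on $M'$, the critical points of $f_t$ and their values are therefore holomorphic functions $p_1(t),\dots,p_n(t)$ and $c_1(t),\dots,c_n(t)$.
Condition (1) fails exactly where $c_i(t)=c_j(t)$ for some $i\neq j$.
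Thus $\W$ is the complement of an analytic subset of $M'$.
\end{proof}

\subsection{Isomorphisms between nearby pencils}

\begin{lemma}\label{L:local}
Each $t_0\in\W$ has a neighborhood $U\subset\W$ such that, for all $t_1\in U$, there is an orientation-preserving isomorphism from $f_{t_0}$ to $f_{t_1}$.
\end{lemma}

\begin{proof}
Let $U\subset\W$ be a small ball around $t_0$.
After a constant linear change of $(s_0,s_1)$, we may assume that the critical values $c_1(t),\dots,c_n(t)$ lie in $\C$ for $t\in U$.
Put
\[
Y=\{\sigma=0\}\subset\X|_U\times\CP^1,\qquad E=\{s_0=s_1=0\}\subset Y .
\]
By (3$'$), $Y$ is a complex manifold and the projection $Y\to U$ is a proper submersion.
Its fiber $Y_t$ is the blow-up $\tilde X_t$, with exceptional locus $E\cap Y_t$.
The projection $F:Y\to\CP^1$ restricts to $\tilde f_t$ on $Y_t$.

We first make the critical values stationary.
Take smooth functions $\rho_j$ on $\C$ with disjoint compact supports such that $\rho_j=1$ near $c_j(t_0)$, and set
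\[
\phi_t(\lambda)=\lambda+\sum_j\rho_j(\lambda)\bigl(c_j(t)-c_j(t_0)\bigr).
\]
If $U$ is small enough, the $\phi_t$ form a smooth family of diffeomorphisms of $\CP^1$, with $\phi_{t_0}$ the identity.
Define $G:Y\to\CP^1$ by $G=\phi_t^{-1}\circ F$ on $Y_t$.

We claim that every point of $Y$ has a smooth chart $(t,z,w)$ in which $G$ is independent of $t$, and which either misses $E$ or meets it in $\{w=0\}$.
There are three cases.
\begin{itemize}
\item
At a point of $E$, the functions $(t,s_0,s_1)$ are coordinates on $\X$, and $Y$ is given by $s_1=\lambda s_0$.
So $(t,F,s_0)$ are coordinates on $Y$, and hence so are $(t,G,s_0)$.
Here $E=\{s_0=0\}$.
\item
At a regular point of $f_t$ outside $E$, the map $(t,G)$ is a submersion, so we can take $z=G$.
\item
At the critical point $p_j(t)$, put $y=x-p_j(t)$.
Taylor's formula gives $F-c_j(t)=\sum_{k,l}a_{kl}(t,y)y_ky_l$, where the symmetric matrix $(a_{kl})$ is holomorphic, and invertible by (2).
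Completing the square, as in the Morse lemma, gives coordinates $(t,z,w)$ with $F=c_j(t)+z^2+w^2$.
Since $\phi_t$ is a translation near $c_j(t_0)$, we get $G=c_j(t_0)+z^2+w^2$.
\end{itemize}

Now fix $t_1\in U$ and put $\xi=t_1-t_0$.
In each of these charts, the constant vector field $(\xi,0,0)$ projects to $\xi$, is annihilated by $dG$, and is tangent to $E$.
These three properties are preserved by convex combinations, so a partition of unity gives a vector field on $Y$ that has all of them.
Since $Y\to U$ is proper, its flow from $Y_{t_0}$ exists up to time $1$.
The time-one map is an orientation-preserving diffeomorphism $\tilde\Phi:Y_{t_0}\to Y_{t_1}$ which preserves $E$ and satisfies $G\circ\tilde\Phi=G$.
The last equation reads $\tilde f_{t_1}\circ\tilde\Phi=\phi_{t_1}\circ\tilde f_{t_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The homeomorphism $\Phi$ given by an isomorphism maps the closure of a regular fiber onto the closure of a regular fiber, so it preserves the genus and the divisibility.
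Conversely, by Lemma~\ref{L:model} two pencils with the same genus and divisibility correspond to two points of the same set $\W$.
This set is connected by Lemma~\ref{L:connected}, and the oriented isomorphism class of $f_t$ is locally constant on it by Lemma~\ref{L:local}.
\end{proof}

\begin{remark}
The proofs of Lemmas~\ref{L:connected} and~\ref{L:local} use nothing special about tori.
They apply to any two sections of a holomorphic line bundle on a smooth proper holomorphic family of surfaces over a connected complex manifold.
\end{remark}

\appendix

\section{Smoothness at the base points}\label{A:basepoints}

Call two pencils \emph{strictly isomorphic} if there are diffeomorphisms $\Phi:X_0\to X_1$ and $\phi:\CP^1\to\CP^1$ with $\Phi(B_0)=B_1$ and $f_1\circ\Phi=\phi\circ f_0$.
We show that Theorem~\ref{T:main} cannot be improved to this notion.
The reason is that a linear complex structure on $\mathbb R^4$ is determined up to sign by its complex lines, a fact also exploited by Gompf \cite{Gompf}.

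\begin{proposition}
In a strict isomorphism of holomorphic Lefschetz pencils, $\phi$ is a M\"obius transformation or the complex conjugate of one.
For every sufficiently large $k$, the four-torus carries two holomorphic Lefschetz pencils of genus $k^2+1$ and divisibility $k$ which are not strictly isomorphic.
\end{proposition}

\begin{proof}
Composing $f_1$ with a M\"obius transformation, we may assume that $\phi$ fixes $0$, $1$ and $\infty$.
Take coordinates as in (3) at $b\in B_0$ and at $\Phi(b)$.
The derivative $d\Phi_b$ maps the line $w=\lambda z$ onto the line $w=\phi(\lambda)z$.
The cases $\lambda=0,1,\infty$ show that $d\Phi_b(z,w)=(\alpha(z),\alpha(w))$ for a real linear automorphism $\alpha$ of $\C$.
Then $\alpha(\lambda z)=\phi(\lambda)\alpha(z)$ for all $\lambda,z\in\C$.
It follows that $\phi|_\C$ is real linear and multiplicative, so it is the identity or complex conjugation.

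For the second statement, fix four points on a principally polarized abelian surface, and let $L$ be the $k$-th power of a line bundle defining the polarization.
For large $k$ the bundle $L$ is very ample, and by Serre vanishing it has sections with arbitrarily prescribed $2$-jets at the four points.
A generic pair of sections of a very ample bundle defines a Lefschetz pencil \cite[Section 2.1.1]{Voisin}.
Let $f_0$ be such a pencil.
Let $R$ be the finite set formed by the cross-ratios of quadruples of distinct critical values of $f_0$, together with their conjugates.

Choose distinct $\mu_1,\dots,\mu_4\in\C$ whose cross-ratio is not in $R$.
Take sections $s_0,s_1$ whose $2$-jets at the $j$-th point are $1$ and $\mu_j+z^2+w^2$, in some local coordinates and trivialization.
Then $s_1/s_0$ has non-degenerate critical points with values $\mu_1,\dots,\mu_4$.
Such critical points persist under perturbation, so a generic nearby pair defines a Lefschetz pencil $f_1$ having four critical values with cross-ratio outside $R$.
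By the first statement, $f_0$ and $f_1$ are not strictly isomorphic.
Both have genus $k^2+1$ and divisibility $k$, since $L$ has type $(k,k)$.
\end{proof}

\end{document}
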